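\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FA}{\mathcal{A}}
\newcommand{\FD}{\mathcal{D}}
\newcommand{\FE}{\mathcal{E}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\FM}{\mathcal{M}}
\newcommand{\FO}{\mathcal{O}}
\newcommand{\FS}{\mathcal{S}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

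\begin{document}

\title{Poles and Bernstein--Sato Polynomials\\ of Hypertoric Moment Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We compute the Bernstein--Sato polynomial $b_\mu(s)$ of every hypertoric moment map $\mu$ and prove the strong monodromy conjecture for $\mu$, with multiplicities, over every non-archimedean local field. In the case of good reduction the converse holds as well: the real poles of the distribution $\|\mu\|^s$ are the roots of $b_\mu(s)$, and their orders are the multiplicities. For the Igusa zeta function $\FI_\mu(s)$ alone the converse fails, as we show by an arrangement of rank $9$. Finally we prove Wyss's positivity conjecture for the residue at the largest pole, for all coloop-free arrangements and with the conjectured denominator.

\medskip
\textbf{Keywords:} Hypertoric Moment Maps, Igusa Zeta Functions, Bernstein--Sato Polynomials, Monodromy Conjecture, Hyperplane Arrangements.

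\section*{Introduction}

Igusa's strong monodromy conjecture predicts that the real part of a pole of a $p$-adic zeta function is a root of the Bernstein--Sato polynomial, and that the order of the pole is at most the multiplicity of the root. For ideals it is formulated with the polynomial of Budur, Musta\c{t}\u{a} and Saito \cite{BMS06}; see \cite{HMY07}, where the statement about real parts is proved for monomial ideals, and \cite{Mu22}. This paper is about the ideals generated by moment maps of linear torus actions.

Let $\FA=(a_i)_{i\in E}$ be a family of $n$ non-zero vectors spanning $K^m$, where $K$ is a field and $m\geq 1$. We view them as the normal vectors of a central hyperplane arrangement. The associated hypertoric moment map is
\[ \mu:K^n\times K^n\to K^m,\qquad \mu(x,y)=\sum_{i\in E}x_iy_ia_i. \]
For a flat $I$ of $\FA$ put $\delta_I=n-|I|+\rk I$, and for an integer $k$ let
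\[ e(k)=\text{the largest number of flats in a chain all of whose members satisfy }\delta_I=k. \]
Thus $e(k)=0$ if there is no such flat.

For integral $a_i$ and a local field of large residue characteristic, Wyss \cite[Theorem 4.19]{Wy17} expressed the Igusa zeta function $\FI_\mu(s)$ as a sum over chains of flats. His formula shows that $-k$ is a pole of order at most $e(k)$. He proved that, for a large residue field, this order is attained by the two largest candidates and by the smallest one, and gave a sufficient condition for the others \cite[Proposition 4.24, Theorem 4.26]{Wy17}. He left open which candidates are poles and what the roots of the Bernstein--Sato polynomial of $\mu$ are, and he made a positivity conjecture about the largest pole.

Section \ref{gen} collects background. The results, which are proved in Sections \ref{bs} and \ref{loc}, are as follows.

\subsubsection*{The Bernstein--Sato Polynomial}

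\begin{thm}\label{thmA} For every arrangement $\FA$ over $\BC$ the Bernstein--Sato polynomial of the ideal generated by the components of $\mu$ is
\[ b_\mu(s)=\prod_k (s+k)^{e(k)}. \]
\end{thm}

In particular $b_\mu(s)$ depends only on the matroid of $\FA$. The product of the linear forms defining $\FA$ behaves differently: its Bernstein--Sato polynomial is not combinatorial \cite{Wa17}. The strong monodromy conjecture for that product was recently proved by Davis and Yang \cite{DY26} and by Wu \cite{Wu26}. We do not use these results.

\subsubsection*{Zeta Functions over Local Fields}

Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\FO$ and residue field $\BF_q$. For an arrangement over $F$ and a locally constant, compactly supported function $\Phi$ on $F^{2n}$ put
\[ \FI_\mu(\Phi;s)=\int_{F^{2n}}\Phi(x,y)\,\|\mu(x,y)\|^s\,dx\,dy, \]
where $\|\cdot\|$ is the maximum norm and $\FO^{2n}$ has volume $1$. The characteristic function of $\FO^{2n}$ gives $\FI_\mu(s)$. We say that $\FA$ has \emph{good reduction} if all $a_i$ lie in $\FO^m$ and every subfamily has the same rank over $F$ and over $\BF_q$. This is implied by Wyss's standing hypothesis \cite[Assumption 4.16]{Wy17}.

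\begin{thm}\label{thmB}
\begin{enumerate}
\item[(i)] For all $F$, $\FA$ and $\Phi$ we have
\[ \prod_k\bigl(1-q^{-s-k}\bigr)^{e(k)}\cdot \FI_\mu(\Phi;s)\in\BC[q^s,q^{-s}]. \]
\item[(ii)] If $\FA$ has good reduction and $e(k)>0$, there is a $\Phi$ for which $\FI_\mu(\Phi;s)$ has a pole of order exactly $e(k)$ at $s=-k$.
\end{enumerate}
\end{thm}

If $\FA$ is defined over a number field, it has the same flats over $\BC$ and over every completion. Theorems \ref{thmA} and \ref{thmB} therefore give the strong monodromy conjecture for $\mu$, with multiplicities, at every finite place. At the places of good reduction they show that the real poles of the distribution $\|\mu\|^s$ and their orders determine $b_\mu(s)$. We do not know whether (ii) also holds in the case of bad reduction.

One would like to take for $\Phi$ the characteristic function of $\FO^{2n}$ in (ii). Proposition \ref{lead} writes the leading coefficient of $\FI_\mu(s)$ at each candidate pole as a sum of terms of known sign. Terms of opposite signs can cancel for all $q$ at once.

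\begin{thm}\label{thmC} There is an arrangement of $290$ vectors in $\BZ^9$ such that $-242$ is a root of $b_\mu(s)$, but $\FI_\mu(s)$ has no pole with real part $-242$ over any local field at which the arrangement has good reduction.
\end{thm}

\subsubsection*{Positivity at the Largest Pole}

Suppose that $\FA$ has good reduction and is coloop-free, that is $e(m)=1$. Let $\pi$ be a uniformizer and write $[c]=1+q+\dots+q^{c-1}$. Following \cite[Section 4.6]{Wy17} put
\[ B_\mu=\lim_{\alpha\to\infty}\frac{|\{(x,y)\in(\FO/\pi^\alpha)^{2n}\ |\ \mu(x,y)=0\}|}{q^{\alpha(2n-m)}},\qquad B'_\mu(q)=q^m\prod_{k>m}[k-m]^{e(k)}\cdot B_\mu. \]
Up to an elementary factor $B_\mu$ is the residue of $\FI_\mu(s)$ at $s=-m$. Wyss showed that $B'_\mu(q)$ is a palindromic polynomial and conjectured that its coefficients are positive \cite[Conjecture 4.32]{Wy17}.

For arrangements coming from quivers, Vernet \cite{Ve23} related $B_\mu$ to the Hilbert series of a Stanley--Reisner ring built from all sets of arrows, and deduced that this series can be written as a fraction with non-negative numerator. He also proved Wyss's conjectural relation between $B_\mu$ and indecomposable representations. We obtain strict positivity for all arrangements, with the denominator prescribed above.

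\begin{thm}\label{thmD} The polynomial $B'_\mu(q)$ has degree $d=m+\sum_{k>m}(k-m-1)e(k)$, and the coefficients of $1,q,\dots,q^d$ are all positive integers.
\end{thm}

\section{Generalities}\label{gen}

\subsection{Hyperplane arrangements}

A \emph{flat} of $\FA$ is a subset $I\subset E$ containing every $i$ for which $a_i$ lies in the span of $(a_j)_{j\in I}$. Its rank $\rk I$ is the dimension of this span. The \emph{localization} $\FA_I$ is the family $(a_i)_{i\in I}$ inside its span. The \emph{restriction} $\FA^I$ consists of the images of the $a_i$, $i\notin I$, in the quotient by that span. The flats of $\FA_I$ are the flats $J\subset I$, and those of $\FA^I$ are the sets $J\setminus I$ for flats $J\supset I$. With the obvious notation,
\begin{equation}\label{shift} \delta_J=\delta_J(\FA_I)+n-|I|\quad(J\subset I),\qquad \delta_J=\delta_{J\setminus I}(\FA^I)+\rk I\quad (J\supset I).\end{equation}
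We allow the empty arrangement, for which $m=n=0$ and $e(0)=1$.

For flats $I\subset J$ we have $\delta_I\geq\delta_J$, with equality if and only if the $a_i$, $i\in J\setminus I$, are linearly independent modulo the span of $I$. In that case every set between $I$ and $J$ is a flat with the same value of $\delta$. In particular $m\leq\delta_I\leq n$.

Suppose $e(k)=l+1\geq1$. A \emph{$k$-pair} is a pair of flats $J\subset J'$ with $\delta_J=\delta_{J'}=k$ and $|J'\setminus J|=l$. By the previous paragraph the longest chains of flats with $\delta=k$ are exactly the maximal chains from $J$ to $J'$ for $k$-pairs $(J,J')$. Each $k$-pair gives $l!$ of them.

Put $\beta_\FA(s)=\prod_k(s+k)^{e(k)}$.

\begin{lemma}\label{rec} For $m\geq 1$ we have $\beta_\FA(s)=(s+n)\lcm_G\beta_{\FA^G}(s+1)$, where $G$ runs over the flats of rank one.
\end{lemma}
\begin{proof} Every chain of non-empty flats lies above some $G$, and $\delta_\emptyset=n$. Now use \eqref{shift}.
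\end{proof}

Let $\nu$ be the M\"obius function of the lattice of flats. For flats $I\subset J$ let
\[ \chi_{I,J}(t)=\sum_{I\subset G\subset J}\nu(I,G)\,t^{\rk J-\rk G} \]
be the characteristic polynomial of $(\FA_J)^I$. We use two standard facts \cite{BO92}. First, if $\FA$ is realized over $\BF_q$, then $\chi_{I,J}(q)$ counts the points of an arrangement complement, so $\chi_{I,J}(q)\geq 0$. Second,
\begin{equation}\label{sign} (-1)^{\rk J-\rk I}\chi_{I,J}(t)>0\qquad\text{for }t<1. \end{equation}
Indeed the left hand side is the value at $(1-t,0)$ of the Tutte polynomial of a loopless matroid.

\subsection{The moment map away from the origin}

Both inductions in this paper rest on the following observation.

\begin{lemma}\label{chart} Let $G$ be the flat of rank one containing $i$, and choose linear coordinates on $K^m$ with $a_i=(1,0,\dots,0)$. Then $z=\mu_1$, $x_i$ and $(x_j,y_j)_{j\neq i}$ identify $\{x_i\neq0\}$ with $\mathbb{A}^1\times\mathbb{G}_m\times\mathbb{A}^{2n-2}$. In these coordinates $\mu=(z,\mu^G)$, where $\mu^G$ is the moment map of $\FA^G$ in the variables $(x_j,y_j)_{j\notin G}$. The analogous statement holds on $\{y_i\neq 0\}$.
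\end{lemma}
\begin{proof} The difference $\mu_1-x_iy_i$ does not involve $x_i$ or $y_i$, and the other components of $\mu$ are those of $\mu^G$.
\end{proof}

\subsection{Bernstein--Sato polynomials of ideals}\label{bsdef}

Let $K=\BC$. For $\tau\in\BC^m$ put $\ell_i(\tau)=\langle\tau,a_i\rangle$ and
\[ g=\langle\tau,\mu(x,y)\rangle=\sum_{i\in E}\ell_i(\tau)x_iy_i. \]
Let $\FD$ be the Weyl algebra in $x,y$. Let $\FE=\bigoplus_d\FE_d$ be the Weyl algebra in $\tau$, graded by $\deg\tau_j=1$ and $\deg\partial_{\tau_j}=-1$. These commuting algebras act on $\FM=\BC[x,y,\tau]e^g$. Put
\[ \FM^k=\sum_{d\leq-k}\FD\FE_d\,e^g,\qquad \oM=\FM^0/\FM^1,\qquad \theta=\sum_j\tau_j\partial_{\tau_j}. \]
The \emph{Bernstein--Sato polynomial} $b_\FA(s)=b_\mu(s)$ is the monic polynomial of least degree with $b_\FA(\theta)e^g\in\FM^1$. Equivalently it is the minimal polynomial of $\theta$ on $\oM$.

This is the definition of \cite[2.4]{BMS06}. The module $\FM$ is the direct image of the structure sheaf under the graph embedding of $\mu$, with $t_j$ acting as $\partial_{\tau_j}$ and $\partial_{t_j}$ as $-\tau_j$, so that $\theta=-\sum_j\partial_{t_j}t_j$. For the role of $g$ and of this Fourier transform see \cite{Mu22,CDMO22}. For the empty arrangement the definition gives $b_\FA(s)=s$.

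The same definition applies to any tuple of functions on a smooth affine variety, and $\oM$ is compatible with localization. We use the following results.
\begin{itemize}
\item The polynomial exists, has rational roots, and depends only on the ideal \cite[2.4, 2.5]{BMS06}.
\item Let $f$ and $h$ be tuples on two varieties, with polynomials $\prod(s+\alpha)^{n_\alpha}$ and $\prod(s+\beta)^{m_\beta}$. For the tuple $(f,h)$ on the product, the multiplicity of $-\gamma$ is the maximum of $n_\alpha+m_\beta-1$ over the $\alpha,\beta$ with $\alpha+\beta=\gamma$ and $n_\alpha,m_\beta>0$ \cite[Theorem 5]{BMS06}.
\end{itemize}
The functions $z$ and $xy$ have polynomials $s+1$ and $(s+1)^2$. Together with Lemma \ref{chart} this gives
\begin{gather}
\text{the polynomial of $\mu$ on $\{x_i\neq0\}$ or on $\{y_i\neq 0\}$ is }b_{\FA^G}(s+1),\label{bchart}\\
b_\FA(s)=(s+l)^{l+1}\quad\text{if $\FA$ consists of $l$ independent vectors.}\label{bool}
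\end{gather}

\section{The Bernstein--Sato Polynomial}\label{bs}

In this section we prove Theorem \ref{thmA}. The tool is an algebraic form of the Gaussian integral in $(x_i,y_i)$, which replaces $e^{\ell_ix_iy_i}$ by $1/\ell_i$. It is the counterpart of the Fourier transform in \cite[Section 4.3]{Wy17}. Integrating over some of the variables gives the lower bound for $b_\FA$. Integrating over all of them shows that no root lies below $-n$, which is the main point of the upper bound.

\subsection{Integration along the coordinates}

For a flat $I$ put
\[ f_I=\prod_{i\notin I}\ell_i,\qquad R_I=\BC[\tau][f_I^{-1}],\qquad g_I=\sum_{i\in I}\ell_ix_iy_i. \]
Write $x_I,y_I$ for the variables indexed by $I$ and $\FD_I$ for their Weyl algebra. Define a $\BC[\tau,x_I,y_I]$-linear map $\int_I:\FM\to R_I[x_I,y_I]e^{g_I}$ by
\[ \int_I\ \prod_{i\notin I}x_i^{c_i}y_i^{c'_i}\,e^g=\begin{cases}\displaystyle\prod_{i\notin I}\frac{(-1)^{c_i}c_i!}{\ell_i^{c_i+1}}\;e^{g_I}&\text{if }c=c',\\ 0&\text{otherwise.}\end{cases} \]

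\begin{lemma}\label{gauss} The map $\int_I$ is surjective, commutes with $\FD_I$ and $\FE$, and has kernel $\sum_{i\notin I}(\partial_{x_i}\FM+\partial_{y_i}\FM)$.
\end{lemma}
\begin{proof} The module $\FM$ is the tensor product over $\BC[\tau]$ of the modules $\BC[\tau,x_i,y_i]e^{\ell_ix_iy_i}$, so it suffices to treat one factor. We drop the index.

The operator $\partial_xx-\partial_yy$ multiplies $x^cy^{c'}e^{\ell xy}$ by $c-c'$. So the terms with $c\neq c'$ vanish modulo the images of $\partial_x$ and $\partial_y$. These images are graded by $c-c'$, and in degree zero both are spanned over $\BC[\tau]$ by
\[ \bigl((c+1)(xy)^c+\ell\,(xy)^{c+1}\bigr)e^{\ell xy},\qquad c\geq0. \]
Hence the quotient is $\BC[\tau][\ell^{-1}]$, via the stated formula. For a constant vector field $\partial_v$ in $\tau$ we have $\partial_v((xy)^ce^{\ell xy})=\ell(v)(xy)^{c+1}e^{\ell xy}$. This is mapped to $\partial_v((-1)^cc!\,\ell^{-c-1})$, which proves the compatibility with $\FE$.
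\end{proof}

The next lemma is known; compare Leykin's theorem in \cite[Section 5]{Wa05}.

\begin{lemma}\label{leykin} We have $R_\emptyset=\FE\cdot f_\emptyset^{-1}$.
\end{lemma}
\begin{proof} Order $E$ and consider a fraction $\prod_{i\in S}\ell_i^{-c_i}$ with all $c_i\geq1$. If the $\ell_i$, $i\in S$, are dependent, take a relation $\ell_j=\sum_{i\in S,\,i<j}\lambda_i\ell_i$ with $j\in S$ and multiply the fraction by $1=\sum\lambda_i\ell_i/\ell_j$. In every resulting term one unit of exponent has moved to a larger index. After finitely many steps we therefore reach fractions with independent $S$. Such a fraction is obtained from $\prod_{i\in S}\ell_i^{-1}\in\BC[\tau]f_\emptyset^{-1}$ by applying a differential operator with constant coefficients.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{minor} For every flat $I$, both $b_{\FA^I}(s+\rk I)$ and $b_{\FA_I}(s+n-|I|)$ divide $b_\FA(s)$.
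\end{prop}
\begin{proof} The polynomial on an open subset divides $b_\FA$, so the first statement follows by applying \eqref{bchart} repeatedly.

For the second we may assume $I\neq E$. Put $n'=n-|I|$. Choose linear coordinates $\tau=(\tau',\tau'')$ such that $\tau'$ is a basis of the span of the $\ell_i$, $i\in I$. Then $g_I$ involves only $\tau'$. Let $\FM_I=\BC[x_I,y_I,\tau']e^{g_I}$, $\FM_I^1$ and $\theta'$ be the objects of Section \ref{bsdef} for $\FA_I$.

Apply $f_I\int_I$ to the relation $b_\FA(\theta)e^g\in\FM^1$. The element $b_\FA(\theta)e^g$ goes to
\[ f_I\,b_\FA(\theta)f_I^{-1}e^{g_I}=b_\FA(\theta'-n')e^{g_I}. \]
Modulo the kernel of $\int_I$, an element of $\FM^1$ is a sum of terms $PQhe^g$, where $P\in\FD_I$, $Q\in\FE_d$ with $d\leq-1$, and $h$ is a monomial in the variables outside $I$. Such a term goes to $P(f_IQr_0)e^{g_I}$, where $r_0\in R_I$ is zero or homogeneous of degree at most $-n'$. The operator $f_IQr_0$ has coefficients in $R_I$ and is homogeneous of negative degree. As the $\partial_{\tau''}$ kill $e^{g_I}$, we obtain
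\begin{equation}\label{afterint} b_\FA(\theta'-n')e^{g_I}=\sum P\,r\,\partial_{\tau'}^\gamma e^{g_I}, \end{equation}
a finite sum with $P\in\FD_I$ and with $r\in R_I$ homogeneous of degree less than $|\gamma|$.

Since $I$ is a flat, there is an $\omega$ with $\ell_i(0,\omega)\neq0$ for all $i\notin I$. For $r\in R_I$ the expansion of $r(\tau',\rho\omega)$ at $\rho=\infty$ then lies in $\BC[\tau']((\rho^{-1}))$. Let $\ct(r)$ be the coefficient of $\rho^0$. The map $\ct:R_I\to\BC[\tau']$ is $\BC[\tau']$-linear, preserves degrees and sends $1$ to $1$. Applied to coefficients it gives a $\FD_I$-linear retraction $R_I[x_I,y_I]e^{g_I}\to\FM_I$. This retraction fixes the left hand side of \eqref{afterint} and sends each term on the right to $P\ct(r)\partial_{\tau'}^\gamma e^{g_I}\in\FM_I^1$. Hence $b_{\FA_I}(s)$ divides $b_\FA(s-n')$.
\end{proof}

\begin{cor}\label{lower} The polynomial $\beta_\FA(s)$ divides $b_\FA(s)$.
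\end{cor}
\begin{proof} Let $(J,J')$ be a $k$-pair and $l=e(k)-1$. The arrangement $(\FA_{J'})^J$ consists of $l$ independent vectors, and $\rk J+n-|J'|=k-l$. By \eqref{bool} and the two parts of Proposition \ref{minor}, $(s+k)^{l+1}$ divides $b_\FA(s)$.
\end{proof}

\subsection{The upper bound}

Write $\partial N=\sum_i(\partial_{x_i}N+\partial_{y_i}N)$ for a $\FD$-module $N$. By Kashiwara's equivalence \cite[Section 1.6]{HTT08}, a $\FD$-module $N$ supported at the origin is a direct sum of copies of $\FD/\FD(x,y)$. So the operator $\xi=\sum_ix_i\partial_{x_i}$ is diagonalizable on $N$ with eigenvalues in $\{-n,-n-1,\dots\}$, and $N=\partial N$ only if $N=0$.

\begin{proof}[Proof of Theorem \ref{thmA}] We use induction on $m$, the case $m=0$ being clear. Put $\beta'(s)=\lcm_G\beta_{\FA^G}(s+1)$. By Lemma \ref{rec} and Corollary \ref{lower} it remains to show that $b_\FA(s)$ divides $(s+n)\beta'(s)$.

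By \eqref{bchart} and the induction hypothesis, the $\FD$-module $\beta'(\theta)\oM$ is supported at the origin. Let $u$ be the class of $\beta'(\theta)e^g$ in it. We have $\theta e^g=ge^g=\xi e^g$, and $\theta$ commutes with $\FD$. Hence $p(\theta)u=p(\xi)u$ for every polynomial $p$. It follows that
\[ b_\FA(s)\quad\text{divides}\quad\beta'(s)\,(s+n)(s+n+1)\cdots(s+n+j) \]
for some $j$. All roots of $\beta'$ are at least $-n$. So we are done once we know that $b_\FA$ has no root below $-n$.

Assume that the smallest root $\lambda$ of $b_\FA$ satisfies $\lambda<-n$. It is an integer by the last display. For $Q\in\FE_k$ we have $b_\FA(\theta-k)Q=Qb_\FA(\theta)$, so $b_\FA(\theta-k)$ kills $\FM^{-k}/\FM^{-k+1}$. Thus $\theta$ acts locally finitely on $\FM/\FM^1$, and its eigenvalues on $\FM/\FM^0$ are larger than $\lambda$. The generalized $\lambda$-eigenspace $N$ of $\theta$ on $\FM/\FM^1$ is therefore contained in $\oM$, and it is non-zero.

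Since $\beta'(\theta)$ is invertible on $N$, this module is supported at the origin. Hence $N/\partial N\neq0$. As $N$ is a $\FD[\theta]$-direct summand of $\FM/\FM^1$, we conclude that $\lambda$ is an eigenvalue of $\theta$ on $\FM/(\FM^1+\partial\FM)$.

On the other hand, Lemma \ref{gauss} identifies $\FM/\partial\FM$ with $R_\emptyset$. There $\theta$ acts by the degree, and $e^g$ corresponds to $f_\emptyset^{-1}$, which has degree $-n$. By Lemma \ref{leykin} the part of degree $\lambda$ is $\FE_{\lambda+n}f_\emptyset^{-1}$. It lies in the image of $\FM^1$, because $\lambda+n\leq-1$. This is a contradiction.
\end{proof}

\begin{expl} For $n>m$ vectors in general position we get $b_\mu(s)=(s+m)(s+n)^m$. For the six positive roots of $A_3$ we get $(s+3)(s+5)(s+6)^3$, which matches the denominator of $\FI_\mu(s)$ in \cite[Example 4.22]{Wy17}.
\end{expl}

\begin{rem} By \cite[Theorem 1.1]{Mu22}, the Bernstein--Sato polynomial of the cubic form $g$ is $(s+1)\beta_\FA(s)$.
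\end{rem}

\section{Zeta Functions over Local Fields}\label{loc}

We first prove Theorem \ref{thmB}(i), by an induction parallel to the previous one. From Section \ref{good} on we assume good reduction. We put Wyss's formula into matrix form, and inverting the matrix gives the signs of the leading terms at each candidate pole. This leads to Theorems \ref{thmB}(ii) and \ref{thmC}. The last subsection proves Theorem \ref{thmD}.

\subsection{A common denominator}

Let $\FS(F^r)$ be the space of locally constant, compactly supported functions on $F^r$. For $\Phi\in\FS(F^{2n})$, $\Theta\in\FS(F^m)$ and $\alpha\in\BZ$ put
\[ V_{\Phi,\Theta}(\alpha)=\int_{F^{2n}}\Phi(x,y)\,\Theta\bigl(\pi^{-\alpha}\mu(x,y)\bigr)\,dx\,dy,\qquad P_{\Phi,\Theta}(T)=\sum_{\alpha\geq0}V_{\Phi,\Theta}(\alpha)T^\alpha. \]
Allowing an arbitrary $\Theta$ is what removes the hypothesis on the reduction of $\FA$. Let $D_\FA(T)=\prod_k(1-q^{-k}T)^{e(k)}$.

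\begin{prop}\label{denom} The series $D_\FA(T)P_{\Phi,\Theta}(T)$ is a polynomial.
\end{prop}
\begin{proof} We use induction on $m$. For $m=0$ the function $V_{\Phi,\Theta}$ is constant and $D_\FA=1-T$.

Let $m\geq1$ and $\Phi'(x,y)=\Phi(x,y)-\Phi(\pi^{-1}x,y)$. As $\mu$ is linear in $x$,
\[ V_{\Phi',\Theta}(\alpha)=V_{\Phi,\Theta}(\alpha)-q^{-n}V_{\Phi,\Theta}(\alpha-1). \]
So $(1-q^{-n}T)P_{\Phi,\Theta}$ and $P_{\Phi',\Theta}$ differ by a constant. The function $\Phi'$ vanishes on $\{x=0\}$. Hence $\Phi'=\sum_i\Phi_i$, with $\Phi_i\in\FS(F^{2n})$ supported in $\{x_i\neq0\}$.

Fix $i$ and pass to the coordinates of Lemma \ref{chart}. The linear change on $F^m$ only modifies $\Theta$. Writing $z'$ for the coordinates other than $z$, we have $\Phi_i\,dx\,dy=\Psi(z,z')\,dz\,dz'$ with $\Psi$ locally constant and compactly supported. For large $\alpha$ we have $\Psi(z,z')=\Psi(0,z')$ on the support of $\Theta(\pi^{-\alpha}\mu)$. Integration over $z$ then gives
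\[ V_{\Phi_i,\Theta}(\alpha)=q^{-\alpha}V_{\Phi'',\Theta''}(\alpha), \]
where the right hand side is formed for $\FA^G$. Here $\Theta''$ is the integral of $\Theta$ over its first variable, and $\Phi''$ is the integral of $\Psi(0,\cdot)$ over the variables not occurring in $\mu^G$.

By induction $D_{\FA^G}(T/q)P_{\Phi_i,\Theta}(T)$ is a polynomial. By Lemma \ref{rec}, $(1-q^{-n}T)D_{\FA^G}(T/q)$ divides $D_\FA(T)$, and the proposition follows.
\end{proof}

From now on $\Theta$ is the characteristic function of $\FO^m$, and we omit it from the notation.

\begin{proof}[Proof of Theorem \ref{thmB}(i)] For $\operatorname{Re}s>0$ we have $\FI_\mu(\Phi;s)=\sum_{\alpha\in\BZ}(V_\Phi(\alpha)-V_\Phi(\alpha+1))q^{-\alpha s}$, and $V_\Phi(\alpha)$ is constant for $\alpha\ll0$. Therefore
\begin{equation}\label{IP} \FI_\mu(\Phi;s)-(1-q^s)P_\Phi(q^{-s})\in\BC[q^s,q^{-s}], \end{equation}
and Proposition \ref{denom} applies.
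\end{proof}

\subsection{Good reduction}\label{good}

For the rest of the paper $\FA$ has good reduction. Then every basis of $F^m$ among the $a_i$ is a basis of $\FO^m$, and all $\FA_I$ and $\FA^I$ have good reduction for the induced lattices. We write $V_\FA$ and $P_\FA$ for $V_\Phi$ and $P_\Phi$ when $\Phi$ is the characteristic function of $\FO^{2n}$.

We fix $x$ and count the solutions of the linear equations in $y$, as is customary for average sizes of kernels \cite{RV19}. Choose a total order $<$ on $E$. Given $x\in\FO^n$ with non-zero entries, order $E$ a second time, lexicographically by $(\val x_i,i)$. Run the greedy algorithm for this second order. That is, put $I_0=\emptyset$, let $i_j$ be the first element outside $I_{j-1}$, and let $I_j$ be the flat spanned by $i_1,\dots,i_j$. Put $c_j=\val x_{i_j}$.

For $i\in I_j\setminus I_{j-1}$ the vector $a_i$ is an $\FO$-linear combination of $a_{i_1},\dots,a_{i_j}$, and $\val x_i\geq c_j\geq\dots\geq c_1$. Hence the image of $\FO^n$ under $y\mapsto\mu(x,y)$ is $\bigoplus_j\pi^{c_j}\FO a_{i_j}$. Let $G_h(x)$ be the flat spanned by $\{i\ |\ \val x_i\leq h\}$. Its rank is the number of $j$ with $c_j\leq h$. For $\alpha\geq0$ we obtain
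\begin{equation}\label{vol} V_\FA(\alpha)=\int_{\FO^n}q^{-\sum_j\max(\alpha-c_j,0)}\,dx=\int_{\FO^n}q^{-\sum_{h=0}^{\alpha-1}\rk G_h(x)}\,dx. \end{equation}

Consider matrices and vectors indexed by the flats. Let $\varepsilon_I$ be the standard basis vectors and $\one$ their sum. Define $Q$ by
\[ Q_{I,J}=q^{|I|-n-\rk J}\chi_{I,J}(q)\quad\text{if }I\subset J,\qquad Q_{I,J}=0\quad\text{otherwise.} \]
It is triangular with diagonal entries $q^{-\delta_I}$.

\begin{lemma}\label{matrix} We have $V_\FA(\alpha)=\one^tQ^\alpha\varepsilon_E$ for $\alpha\geq 0$, and $(Q^{-1})_{I,J}=q^{\delta_J}\chi_{I,J}(q^{-1})$ for $I\subset J$.
\end{lemma}
\begin{proof} Let $\zeta_{I,J}$ be $1$ if $I\subset J$ and $0$ otherwise, so that $\zeta^{-1}=\nu$. Let $D_1$ and $D_2$ be diagonal with entries $q^{|I|-n}$ and $q^{-\rk I}$. Then $Q=D_1\zeta^{-1}D_2\zeta$, and the formula for $Q^{-1}=\zeta^{-1}D_2^{-1}\zeta D_1^{-1}$ follows.

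Regard $G_{-1}=\emptyset,G_0,G_1,\dots$ as random flats on the probability space $\FO^n$. Given $G_0,\dots,G_{h-1}$, with $G_{h-1}=I$, the $x_i$ with $i\notin I$ are independent and uniformly distributed in $\pi^h\FO$. So for a flat $J\supset I$ the conditional probability of $G_h\subset J$ is $q^{|J|-n}$. Thus the $G_h$ form a Markov chain whose transition matrix $p$ satisfies $p\zeta=\zeta D_1$. By \eqref{vol},
\[ V_\FA(\alpha)=\varepsilon_\emptyset^t(pD_2)^\alpha\one=\varepsilon_\emptyset^t\,\zeta Q^\alpha\zeta^{-1}\one=\one^tQ^\alpha\varepsilon_E.\qedhere \]
\end{proof}

Expanding $P_\FA(T)=\one^t(1-TQ)^{-1}\varepsilon_E$ gives
\begin{equation}\label{chains} P_\FA(T)=\sum_{r\geq0}\ \sum_{I_0\subsetneq\dots\subsetneq I_r=E}\ \prod_{j=1}^rTQ_{I_{j-1},I_j}\prod_{j=0}^r\frac1{1-q^{-\delta_{I_j}}T}. \end{equation}
This is the formula of \cite[Theorem 4.19]{Wy17}. For a matrix approach to the topological zeta function of a matroid see \cite{FV26}. The form of $Q^{-1}$ is the familiar duality $q\leftrightarrow q^{-1}$ for characteristic polynomials; compare the functional equation in \cite{JKU19}.

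\subsection{Leading coefficients}

For $e(k)>0$ put
\[ R_k(\FA)=\lim_{T\to q^k}(1-q^{-k}T)^{e(k)}P_\FA(T). \]
By \eqref{IP}, $\FI_\mu(s)$ has a pole of order $e(k)$ at $s=-k$ if and only if $R_k(\FA)\neq0$. We write $B(\FA)=R_m(\FA)$ if $e(m)=1$, and $C(\FA)=R_n(\FA)$ if $e(n)=1$. Both are $1$ for the empty arrangement.

\begin{lemma}\label{signs} Whenever they are defined, $B(\FA)>0$ and $(-1)^mC(\FA)>0$.
\end{lemma}
\begin{proof} In the limit defining $B(\FA)$ the trivial chain in \eqref{chains} contributes $1$. The other chains contribute non-negative numbers, since $\chi_{I,J}(q)\geq0$ and $\delta_I>m$ for $I\neq E$.

If $e(n)=1$, then $\delta_J<n$ for all $J\neq\emptyset$. So only the row $\emptyset$ of $(1-TQ)^{-1}$ has a pole at $T=q^n$, and this pole is simple. Consider the row vector
\[ \psi=\lim_{T\to q^n}(1-q^{-n}T)\,\varepsilon_\emptyset^t(1-TQ)^{-1}. \]
We have $\psi_\emptyset=1$, $\psi_E=C(\FA)$ and $\psi(1-q^nQ)=0$. Hence $\psi Q^{-1}=q^n\psi$, which by Lemma \ref{matrix} reads
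\[ (q^n-q^{\delta_J})\,\psi_J=q^{\delta_J}\sum_{I\subsetneq J}\psi_I\,\chi_{I,J}(q^{-1}). \]
By \eqref{sign} and induction on $\rk J$ we get $(-1)^{\rk J}\psi_J>0$ for all $J$.
\end{proof}

\begin{prop}\label{lead} Let $e(k)=l+1\geq 1$. Then
\[ R_k(\FA)=l!\,(1-q^{-1})^l\sum_{(J,J')}B(\FA_J)\,C(\FA^{J'}), \]
where the sum is over all $k$-pairs. The term of $(J,J')$ is non-zero and has sign $(-1)^{m-l-\rk J}$.
\end{prop}
\begin{proof} For a $k$-pair $(J,J')$, maximality gives $\delta_I>k$ for $I\subsetneq J$ and $\delta_I<k$ for $I\supsetneq J'$. So $B(\FA_J)$ and $C(\FA^{J'})$ are defined.

A chain in \eqref{chains} contributes to $R_k(\FA)$ only if it contains $l+1$ flats with $\delta=k$. It then consists of a chain ending at $J$, one of the $l!$ maximal chains from $J$ to $J'$, and a chain from $J'$ to $E$, for a unique $k$-pair $(J,J')$. Each step $I\subset I'$ of the middle part has $\chi_{I,I'}(q)=q-1$ and contributes $q^kQ_{I,I'}=1-q^{-1}$.

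Since $k=\delta_J$, the matrix $q^kQ$ restricted to the flats below $J$ is $q^{\rk J}$ times the matrix of $\FA_J$. Since $k=\delta_{J'}$, its restriction to the flats above $J'$ is $q^{n-|J'|}$ times the matrix of $\FA^{J'}$. Summing over the lower and upper parts thus gives $B(\FA_J)$ and $C(\FA^{J'})$. The sign follows from Lemma \ref{signs}, as $\FA^{J'}$ has rank $m-l-\rk J$.
\end{proof}

\begin{cor}\label{parity} If the ranks of the flats $J$ in all $k$-pairs $(J,J')$ have the same parity, then $\FI_\mu(s)$ has a pole of order $e(k)$ at $s=-k$, for every $q$. This applies in particular to $k=n$, where always $J=\emptyset$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)] Choose a $k$-pair $(J,J')$. Let $\Phi$ be the characteristic function of the set of $(x,y)\in\FO^{2n}$ with $x_i\in\FO^\times$ for all $i\in J$. On this set all $G_h(x)$ with $h\geq 0$ contain $J$, and $G_h(x)\setminus J$ is the corresponding flat of $\FA^J$. The computation leading to \eqref{vol} gives
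\[ P_\Phi(T)=(1-q^{-1})^{|J|}\,P_{\FA^J}(q^{-\rk J}T). \]
The arrangement $\FA^J$ has $n-|J|=k-\rk J$ vectors. By \eqref{shift} and the choice of $J$, its longest chain with $\delta=n-|J|$ has $e(k)$ members. By Proposition \ref{lead}, $R_{n-|J|}(\FA^J)$ is a sum of non-zero terms of the same sign. So $P_\Phi$ has a pole of order $e(k)$ at $T=q^k$, and we conclude by \eqref{IP}.
\end{proof}

\subsection{A candidate that is not a pole}

For an arrangement of rank one with $c+1\geq2$ vectors, Lemma \ref{matrix} gives
\[ V_\FA(\alpha)=\frac{[c+1]}{q[c]}\,q^{-\alpha}-\frac1{q[c]}\,q^{-(c+1)\alpha}. \]
The function $V_\FA$ is multiplicative in direct sums. Hence, for a direct sum of such arrangements with parameters $c_1,\dots,c_m$,
\begin{equation}\label{BC} B(\FA)=\prod_j\frac{[c_j+1]}{q[c_j]},\qquad C(\FA)=\prod_j\frac{-1}{q[c_j]}. \end{equation}
We construct an arrangement with exactly two $k$-pairs, whose terms in Proposition \ref{lead} have this shape and cancel.

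\begin{proof}[Proof of Theorem \ref{thmC}] Consider the bipartite multigraph with vertex sets $U=\{u_0,\dots,u_4\}$ and $W=\{w_1,\dots,w_4\}$ whose edge multiplicities are given in the table. Each vertex $v$ has the weight $h_v$ listed there, and $d_v$ is $h_v$ plus the degree of $v$.
\[ \begin{array}{c|cccc|cc}
 &w_1&w_2&w_3&w_4&h&d\\\hline
u_0&1&0&0&0&2&3\\
u_1&0&0&0&0&10&10\\
u_2&0&0&0&33&11&44\\
u_3&40&12&0&18&12&82\\
u_4&40&0&41&0&13&94\\\hline
h&1&2&2&43&&\\
d&82&14&43&94&&
\end{array} \]
Let $(\eta_v)$ be the standard basis of $\BZ^{U\cup W}=\BZ^9$. The arrangement $\FA$ consists of $h_v+1$ copies of $\eta_v$ for every vertex $v$, and of one vector $\eta_u+p\,\eta_w$ for every edge $uw$. The coefficients $p$ are distinct prime numbers. There are $105+185=290$ vectors.

For a set $S$ of vertices let $E(S)$ be the flat of all vectors supported on $S$. Its nullity $|E(S)|-\rk E(S)$ is
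\[ N(S)=\sum_{v\in S}h_v+\#\{\text{edges with both ends in }S\}. \]
Let $I$ be any flat, and let $S$ be the set of $v$ with $\eta_v$ in the span of $I$. Then $I\setminus E(S)$ consists of edges with both ends outside $S$. These edges form a forest. Indeed, the determinant of the vectors of a cycle is a signed sum of two products of distinct primes, hence non-zero, so these vectors span the $\eta_v$ on the cycle. The vectors of a forest are independent, and therefore $\delta_I=290-N(S)$.

We claim that $N(S)=48$ only for $S=U$ and $S=W$.

Suppose first that $w_4\in S$. The rest of $S$ must contribute $5$, so $u_1,\dots,u_4\notin S$. The subsets of $\{u_0,w_1\}$ contribute $0,2,1$ or $4$, and $w_2,w_3$ contribute $2$ each. The only solution is $S=W$.

Suppose now that $w_4\notin S$. If $S$ contains neither $u_3$ nor $u_4$, then $N(S)\leq29$. So $S$ contains one of them, and then $w_1\notin S$, since otherwise $N(S)\geq53$. Also $u_4$ and $w_3$ are not both in $S$, since otherwise $N(S)\geq56$. The possible contributions are now
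\[ \{u_3,w_2\}:0,2,12,26;\qquad\{u_4,w_3\}:0,2,13;\qquad u_0:0,2;\qquad u_1:0,10;\qquad u_2:0,11. \]
By parity, $S$ contains both or neither of $u_2,u_4$. If it contains neither, then $N(S)\leq40$. If it contains both, the remaining $24$ can only be $12+2+10$, and $S=U$. This proves the claim.

No edge has both ends outside $U$, or both ends outside $W$. So $E(U)$ and $E(W)$ are the only flats with $\delta=242$. They are incomparable, hence $e(242)=1$, and $-242$ is a root of $b_\mu(s)$ by Theorem \ref{thmA}.

The localization at $E(U)$ is a direct sum of arrangements of rank one with parameters $h_u$, $u\in U$. The restriction is such a direct sum with parameters $d_w$, $w\in W$. The same holds with $U$ and $W$ interchanged. Proposition \ref{lead} and \eqref{BC} give
\[ q^9R_{242}(\FA)=\frac{[3]}{[2]}\cdot\frac{[14]}{[10]}\cdot\frac1{[82][14][43][94]}\;-\;[2]\cdot\frac{[3]^2}{[2]^2}\cdot\frac{[44]}{[43]}\cdot\frac1{[3][10][44][82][94]}. \]
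Both products equal $[3]/([2][10][43][82][94])$, so $R_{242}(\FA)=0$. By Proposition \ref{denom}, $P_\FA(T)$ has no pole with $|T|=q^{242}$, and the theorem follows from \eqref{IP}.
\end{proof}

\subsection{Positivity at the largest pole}

Assume $e(m)=1$. An \emph{ordered basis} is a sequence $\bi=(i_1,\dots,i_m)$ in $E$ such that the $a_{i_j}$ are independent. Let $I_j$ be the flat spanned by $i_1,\dots,i_j$, and put $N_j=\delta_{I_j}-m$. Then
\[ n-m=N_0\geq N_1\geq\dots\geq N_{m-1}\geq1. \]
Using the total order $<$ on $E$ define
\[ \inv(\bi)=\sum_{j=1}^m\#\{i\in I_j\setminus I_{j-1}\ |\ i<i_j\},\qquad\sigma(\bi)=\inv(\bi)+\sum_{\substack{1\leq j<m\\ i_j>i_{j+1}}}N_j. \]
Finally put
\[ \Delta_\bi(q)=\frac{\prod_{k>m}[k-m]^{e(k)}}{[N_0][N_1]\cdots[N_{m-1}]}. \]
The flats $I_j$ form a chain, so at most $e(k)$ of the $N_j$ equal $k-m$. Hence $\Delta_\bi$ is a product of $q$-integers. Its degree is $d-\sum_{j=0}^{m-1}N_j$, with $d$ as in Theorem \ref{thmD}, and all its coefficients up to that degree are positive.

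\begin{prop}\label{greedy} For every total order on $E$ we have $B'_\mu(q)=\sum_\bi q^{\sigma(\bi)}\Delta_\bi(q)$, where $\bi$ runs over the ordered bases.
\end{prop}
\begin{proof} By \eqref{vol} and monotone convergence,
\[ B_\mu=\lim_{\alpha\to\infty}q^{m\alpha}V_\FA(\alpha)=\int_{\FO^n}q^{c_1+\dots+c_m}\,dx. \]
The greedy algorithm returns a given $\bi$ and given $c_1,\dots,c_m$ if and only if the following conditions hold:
\begin{itemize}
\item $0\leq c_1\leq\dots\leq c_m$, with $c_j<c_{j+1}$ whenever $i_j>i_{j+1}$;
\item $\val x_{i_j}=c_j$, and $\val x_i\geq c_j$ for $i\in I_j\setminus I_{j-1}$, with strict inequality if $i<i_j$.
\end{itemize}
The second condition defines a set of volume $(1-q^{-1})^mq^{-\inv(\bi)-\sum_jc_j|I_j\setminus I_{j-1}|}$. With $c_0=0$ we have
\[ \sum_{j=1}^mc_j\bigl(|I_j\setminus I_{j-1}|-1\bigr)=\sum_{j=0}^{m-1}(c_{j+1}-c_j)N_j. \]
Summing the geometric series in the differences $c_{j+1}-c_j$ gives
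\[ B_\mu=\sum_\bi q^{-\sigma(\bi)}\prod_{j=0}^{m-1}\frac{1-q^{-1}}{1-q^{-N_j}},\qquad\text{that is}\qquad B'_\mu(q)=\sum_\bi q^{N_0+\dots+N_{m-1}-\sigma(\bi)}\Delta_\bi(q). \]
Reversing the order on $E$ replaces $\inv(\bi)$ by $N_0-\inv(\bi)$ and interchanges ascents and descents. So it replaces $\sigma(\bi)$ by $N_0+\dots+N_{m-1}-\sigma(\bi)$. As the order was arbitrary, the formula follows. It holds over all unramified extensions of $F$, hence as an identity of polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}] We have $0\leq\sigma(\bi)\leq\sum_jN_j$. By Proposition \ref{greedy}, $B'_\mu(q)$ therefore has non-negative integer coefficients and degree at most $d$.

To see that no coefficient vanishes, we fix one ordered basis $\bi$ and vary the order on $E$. The descent set of $\bi$ depends only on the relative order of $i_1,\dots,i_m$, and can be any subset of $\{1,\dots,m-1\}$. Each of the other $N_0$ elements of $E$ can be put before all of the $i_j$ or after all of them. So, independently of the descent set, $\inv(\bi)$ can take any value from $0$ to $N_0$. Since $N_j\leq N_0$ for all $j$, the number $\sigma(\bi)$ takes every value from $0$ to $\sum_jN_j$.

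Consequently, for each $c$ with $0\leq c\leq d$ there is an order for which $q^c$ occurs in $q^{\sigma(\bi)}\Delta_\bi(q)$. Proposition \ref{greedy} for that order shows that the coefficient of $q^c$ in $B'_\mu(q)$ is positive.
\end{proof}

\begin{expl} Take three pairwise independent vectors in the plane and add $a_4=a_3$. The six ordered bases starting with $1$ or $2$ have $\Delta_\bi=1$ and $\sigma=0,1,1,2,2,2$. The other four have $\Delta_\bi=1+q$ and $\sigma=1,2,2,3$. The sum is $1+3q+6q^2+3q^3+q^4$, in agreement with \cite[Example 4.29]{Wy17}.
\end{expl}

\end{document}
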